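\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathfrak F}
\newcommand{\CC}{\mathbf C}
\newcommand{\D}{\mathcal D}
\newcommand{\ang}[1]{\langle#1\rangle}

\begin{document}
\title{Caustics of arbitrary corank and the $L^p$-$L^q$ regularity\\ of Fourier integral operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Comech proved that, away from the line of duality, the $L^p\to L^q$ estimates on Fourier integral operators are insensitive to simple caustics of corank one. We treat smooth local canonical graphs with caustics of any corank $k$. Let $q_c$ be the supremum of those $q$ for which $\D^{1-q/2}$ is uniformly integrable, where $\D$ is the Jacobian of the ray map. For $k\le2$ we obtain caustic-insensitive estimates for all $q<q_c$, which is optimal. This covers all operators in dimension at most three. For $k\ge3$ we obtain them when also $q\le 2k/(k-1)$, and real analytic examples show that this bound cannot be raised. Transversal caustics of any corank allow all $q<4$. In corank one we also prove the endpoint estimates. The main tool is a bound on the $L^q$ norm of an oscillatory integral with a semialgebraic phase by a negative moment of its Hessian determinant.
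\end{abstract}

\begin{flushright}\small
\dots\ the appetite of her eye did seem to scorch me up like a burning-glass!\\
William Shakespeare, \emph{The Merry Wives of Windsor}
\end{flushright}

\section{Introduction}

According to geometrical optics, the intensity of a wave is inversely proportional to the cross-section of a tube of rays. On a caustic the cross-section vanishes, and the prediction is useless pointwise. It may still give the right $L^q$ norm. We study when it does, and what this implies for Fourier integral operators.

The asymptotics near stable caustics are classical; see \cite{Du}, and \cite{GW} for more recent $L^\infty$ bounds. The $L^2$ and $L^p$ estimates on operators associated to local graphs \cite{Ho,SSS} do not see caustics at all. Uniform $L^q$ bounds on oscillatory integrals were studied by Joly, M\'etivier, and Rauch \cite{JMR1,JMR2}, and the $L^p\to L^q$ problem for operators by Comech \cite{Co}.

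Let us start with the oscillatory integral
\[
u_\tau(x)=\tau^{k/2}\int_{\R^k}e^{i\tau(x\cdot\alpha-g(\alpha))}b(\alpha)\,d\alpha .
\]
Stationary phase suggests that $\|u_\tau\|_{L^q}^q$ behaves like $\int|b|^q|\det g''|^{1-q/2}d\alpha$. This integrability condition, its necessity, and its sufficiency below the critical exponent in special situations such as corank one go back to \cite{JMR1,JMR2}. We claim no novelty for them.

Now let $\F\in I^\mu(X,Y,\CC)$, where $\dim X=\dim Y=n$ and $\CC$ is a local graph. Put
\[
\delta_p=\frac1p-\frac12,\qquad \delta_q=\frac12-\frac1q .
\]
If there are no caustics, then for $1<p\le q\le p'$
\begin{equation}\label{ins}
\F:\;L^p_{\mu+n\delta_p+\delta_q}(Y)\to L^q(X).
\end{equation}
The main theorem of \cite{Co} says that \eqref{ins} survives simple caustics of corank one and index at most $m$ if $(m+1)\delta_q<\delta_p$. This range reaches up to $q=2+2/m$. We drop the restrictions on the corank and on the type of the caustics, and replace $2+2/m$ by the exponent $q_c$ that geometrical optics predicts. The prediction is correct in coranks one and two. In corank $k\ge3$ it is correct up to $q=2k/(k-1)$, and in general no further.

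We briefly describe the method. The argument of \cite{Co} rests on the $L^\infty$ bound $O(\sigma^{-1/2})$ for the part of $u_\tau$ where $|\det g''|\approx\sigma$. This bound is false in two or more variables, for instance when $g=(\alpha_2+\alpha_1^2)^2$; see \cite{CDMM,Gr}. We therefore estimate the $L^q$ norm directly, taking the Fourier transform in one variable at a time. We work with semialgebraic phases of bounded complexity, a setting also used for oscillatory integrals in \cite{BGZZ}. Stationary points produce a partial Legendre transform, whose Hessian determinant is known. The remaining contributions have phases that are affine in the dual variable. After a suitable correction, their Hessian determinants are polynomials of degree at most $k-1$ in that variable, with a large coefficient. The power $1-q/2$ of such a polynomial is locally integrable for $q<2k/(k-1)$.

Definitions are in Section \ref{s2} and the results in Section \ref{s3}. Semialgebraic phases are treated in Section \ref{s4}, and the $L^p\to L^q$ estimates are proved in Section \ref{s5}. Section \ref{s6} contains the lower bounds, and Section \ref{s7} an application to the half-wave operator. Two elementary lemmas are in the Appendix.

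\section{Caustics and the Jacobian of the ray map}\label{s2}

Throughout, $n\ge2$ and $\CC$ is a smooth local canonical graph. Operators have symbols of type $(1,0)$, not necessarily classical, supported in a cone with compact base. We fix an even $\rho\in C_0^\infty([-2,2])$, equal to $1$ on $[-1,1]$ and nonincreasing on $\R_+$. We put $\beta(t)=\rho(t)-\rho(2t)$ for $t>0$ and $\beta(t)=0$ otherwise, and write $\ang v=(1+|v|^2)^{1/2}$.

\subsection{The critical exponent}

Locally $(y,\eta)\in T^*Y$ are coordinates on $\CC$, and $x=x(y,\eta)$ is homogeneous of degree zero.

\begin{definition}
Let $\D(y,\omega)\ge0$ be the $(n-1)$-dimensional Jacobian of the ray map $\mathbb S^{n-1}\ni\omega\mapsto x(y,\omega)$. The caustic points are the zeros of $\D$. The \emph{corank} of such a point is $n-1-\operatorname{rank}d_\omega x$. Let $\gamma(\CC)$ be the supremum of those $\gamma\ge0$ for which every point of $\CC$ has a conic neighborhood in which
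\[
\sup_y\int\D(y,\omega)^{-\gamma}\,d\omega<\infty .
\]
We set $q_c=2+2\gamma(\CC)$.
\end{definition}

The corank equals $2n-1$ minus the rank of the projection $\CC\to X\times Y$, as in \cite{Co}.

\subsection{Reduction of the kernel}

After a microlocal partition of unity and a choice of coordinates in $X$ \cite[Section 25.3]{Ho}, the kernel of $\F$ is, modulo a smooth function,
\begin{equation}\label{kernel}
K(x,y)=\int e^{i(x\cdot\xi-S(\xi,y))}a(\xi,y)\,d\xi,\qquad a\in S^\mu_{1,0},
\end{equation}
with $a$ supported in a narrow cone about the positive $\xi_n$-axis. Let $K_\lambda$, the kernel of $\F_\lambda$, be obtained by inserting $\beta(\xi_n/\lambda)$. It is $O((\lambda|x|)^{-\infty})$ for large $x$, so only bounded $x$ matter.

Write $\xi=\tau(\zeta,1)$ and $S=\tau\psi(\zeta,y)$. On $\CC$ we have $x=(\psi_\zeta,\psi-\zeta\cdot\psi_\zeta)$. Hence $\D\approx|\det\psi_{\zeta\zeta}|$, and the corank is that of $\psi_{\zeta\zeta}$. Suppose it equals $k$ at the point near which we have localized. After a rotation, split $\zeta=(\alpha,\zeta'')$ and $x=(\bar x,z,x_n)$, with $\alpha,\bar x\in\R^k$, so that $\psi_{\zeta''\zeta''}$ is invertible. Let $g(\alpha,z,y)$ be the critical value of $\zeta''\mapsto\psi-z\cdot\zeta''$. Then $\zeta\mapsto(\alpha,z)=(\alpha,\psi_{\zeta''})$ is a change of coordinates, and
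\[
D:=\det g_{\alpha\alpha}=\det\psi_{\zeta\zeta}/\det\psi_{\zeta''\zeta''},\qquad |D|\approx\D .
\]
Stationary phase in $\zeta''$ gives, up to $O(\lambda^{-\infty})$,
\begin{gather}
K_\lambda(x,y)=\lambda^{\mu+\frac{n-1}2}\int e^{i\tau x_n}\beta(\tau/\lambda)\,u_\tau(\bar x,z)\,d\tau,\label{Klam}\\
u_\tau(\bar x,z)=\tau^{k/2}\int_{\R^k}e^{i\tau(\bar x\cdot\alpha-g(\alpha,z))}b(\alpha,z)\,d\alpha .\label{u}
\end{gather}
We have suppressed the dependence of $g$ on $y$ and of $b$ on $y,\tau,\lambda$. Both functions are bounded in $C^\infty$, and $b$ is supported in a fixed compact subset of a product $U\times V$ of small balls.

\begin{definition}
The caustics have \emph{index at most $m$} if they have corank one and, at each caustic point, $\partial_\alpha^jg\ne0$ for some $3\le j\le m+2$. They are \emph{transversal} if, at each point of corank $k\ge1$, the map $(\alpha,z)\mapsto g_{\alpha\alpha}$ is a submersion into the space of symmetric $k\times k$ matrices.
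\end{definition}

\begin{example}\label{ex1}
If the index is at most $m$, van der Corput's sublevel set estimate in $\alpha$ gives
\begin{equation}\label{sub}
|\{\omega:\D(y,\omega)\le\sigma\}|\lesssim\sigma^\gamma,\qquad\sigma>0,
\end{equation}
locally uniformly in $y$, with $\gamma=1/m$. The simple caustics of index at most $m$ in \cite{Co} have index at most $m$ in our sense. Indeed, there $dD\neq0$, so a vector field $Z$ that lies in the kernel of the projection along $\{D=0\}$ has the form $f_1\partial_\alpha+f_2\partial_\tau+DZ'$. Then $Z^jD$ belongs to the ideal generated by $D,\dots,\partial_\alpha^jD$.
\end{example}

\begin{example}\label{ex2}
For transversal caustics, $\gamma(\CC)\ge1$. The determinant of a symmetric matrix is affine in each diagonal entry. Integrating in these entries one after another shows that $|\det|^{-\gamma}$ is locally integrable for $\gamma<1$.
\end{example}

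We denote by $\kappa\ge0$ any number such that
\begin{equation}\label{kappa}
\|K_\lambda\|_{L^\infty}\lesssim\lambda^{\mu+\frac{n+1}2+\kappa}.
\end{equation}
One can take $\kappa=k/2$ if the corank is at most $k$. By van der Corput's lemma, one can take $\kappa=\frac12-\frac1{m+2}$ if the index is at most $m$.

\section{Main results}\label{s3}

\begin{theorem}\label{main}
Let $\CC$ be a smooth local canonical graph with caustics of corank at most $k$, and let $\F\in I^\mu(X,Y,\CC)$. Assume that $\gamma>0$ satisfies one of the following conditions:
\begin{itemize}
\item[\rm(a)] $\gamma<\gamma(\CC)$ and $(k-1)\gamma\le1$;
\item[\rm(b)] $\gamma<\gamma(\CC)$ and $k\le2$;
\item[\rm(c)] $\gamma<1$ and the caustics are transversal;
\item[\rm(d)] the caustics have corank one and finite index, and \eqref{sub} holds.
\end{itemize}
Then, for $1<p\le q\le p'$,
\begin{equation}\label{mainest}
\F:\;L^p_{s}(Y)\to L^q(X),\qquad s=\mu+n\delta_p+\delta_q+2\kappa\big((1+\gamma)\delta_q-\gamma\delta_p\big)_+ .
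\end{equation}
In particular, the caustic-insensitive estimate \eqref{ins} holds whenever $(1+\gamma)\delta_q\le\gamma\delta_p$.

For $p=1$ and $2\le q<\infty$, \eqref{mainest} holds with the local Hardy--Sobolev space $\mathfrak h^1_s$ in place of $L^1_s$, except possibly for $q=2+2\gamma$ in case {\rm(d)}.
\end{theorem}

The insensitive region is thus the triangle in the $(1/p,1/q)$-plane whose vertices correspond to $(p,q)=(1,1)$, $(2,2)$, and $(1,2+2\gamma)$. Estimates for $q>p'$ follow by applying the theorem to $\F^*$, with the roles of $x$ and $y$ exchanged in the hypotheses.

\begin{remark}
Take $\gamma=1/m$ and $\kappa=\frac12-\frac1{m+2}$ in (d). The last term in \eqref{mainest} becomes $((m+1)\delta_q-\delta_p)_+/(m+2)$, and we recover all the estimates in the main theorem of \cite{Co}. We also obtain the critical segments, where \cite{Co} loses $\epsilon$ derivatives, and Hardy space estimates for all $m$ rather than $m\le2$. Often a larger $\gamma$ is available. For transversal caustics of index $m$, \eqref{sub} holds with $\gamma=1$, so that $2+2/m$ is replaced by $4$.
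\end{remark}

The insensitive range of \cite{Co} in fact holds in every corank.

\begin{corollary}
Suppose that, for each $y$, the function $\det\psi_{\zeta\zeta}(\cdot,y)$ vanishes to order at most $m$ at every point. Then \eqref{ins} holds for $1<p\le q\le p'$ with $(m+1)\delta_q<\delta_p$.
\end{corollary}

\begin{proof}
A determinant vanishes to order at least the corank, so $k\le m$. The sublevel set estimate along a suitable direction gives $\gamma(\CC)\ge1/m$. Thus every $\gamma<1/m$ satisfies (a).
\end{proof}

The next two theorems show that neither bound in (a) can be raised.

\begin{theorem}\label{nec}
Suppose that $\F$ is elliptic at a point of $\CC$ and satisfies \eqref{ins} for some $1<p\le2\le q<\infty$. Then, in a conic neighborhood of that point,
\[
\sup_y\int_{\D\ne0}\D(y,\omega)^{1-q/2}\,d\omega<\infty .
\]
\end{theorem}

Suppose that $\F$ is elliptic on all of $\CC$ and that each $\D(y,\cdot)$ is nonzero almost everywhere. If $k\le2$ or $q_c\le2k/(k-1)$, Theorems \ref{main} and \ref{nec} show that $q_c$ is exactly the supremum of those $q$ for which \eqref{ins} holds with some $p\in(1,2]$.

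\begin{theorem}\label{counter}
Let $k\ge3$ and $2k/(k-1)<q<4$. In a suitable dimension $n$, there are a real analytic, translation invariant canonical graph with caustics of corank at most $k$ and $q_c>q$, and an associated operator $\F$, such that \eqref{ins} fails for every $p\in(1,2]$.
\end{theorem}

\begin{remark}
We leave open the endpoint $\gamma=\gamma(\CC)$ for $k\ge2$, and the case $4\le q<q_c$ for $k\ge3$. The sharpness statements concern the vertex $(1,q_c)$. We do not claim that \eqref{mainest} is optimal at every $(p,q)$ for each individual $\CC$.
\end{remark}

\section{Oscillatory integrals with semialgebraic phases}\label{s4}

A semialgebraic set has \emph{complexity at most $N$} if it is a Boolean combination of sign conditions on at most $N$ polynomials of degree at most $N$. The complexity of a function is that of its graph. No bounds on coefficients are imposed. We use two standard facts \cite{BCR,BPR}.
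\begin{itemize}
\item Sets and functions defined from data of bounded complexity by a fixed first-order formula have bounded complexity. This applies to derivatives and to implicit functions.
\item Up to a null set, a bounded semialgebraic set in $\R\times\R^{d-1}$ is a disjoint union of $O(1)$ open \emph{cells} $\{(t,\eta):\eta\in U,\ h_0(\eta)<t<h_1(\eta)\}$ of bounded complexity, with $h_0,h_1$ smooth. Finitely many given semialgebraic functions can be made smooth and of constant sign ($+$, $-$, or $0$) on each cell.
\end{itemize}

The notation of this section is independent of the rest of the paper. We write $P''$ for the Hessian matrix, which exists almost everywhere, and put
\[
\nu=\frac q2-1,\qquad [a,P]=\Big(\int_{a\ne0}|a|^q|\det P''|^{-\nu}\Big)^{1/q}.
\]

\subsection{Estimates for $q<2d/(d-1)$}

\begin{theorem}\label{semi}
Let $2<q<\infty$ and $(d-1)\nu<1$. Given $N$ and $A$, there is $C$ with the following property. If $a$ (complex, $|a|\le1$) and $P$ (real) are semialgebraic functions on $[-1,1]^d$ of complexity at most $N$, then for all $R\ge2$
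\[
\big\|\widehat{ae^{iP}}\big\|_{L^q([-R,R]^d)}\le C(\log R)^C[a,P]+CR^{-A}.
\]
\end{theorem}

\begin{proof}
We may assume that $R$ is large. We write $\lessapprox$ for inequalities that hold up to a factor $C(\log R)^C$ and an additive error $CR^{-A}$, with $A$ arbitrary. Below, these errors are only integrated against measures of mass $R^{O(1)}$. We use induction on $d$. The case $d=0$, where the determinant is $1$, is trivial.

\emph{Step 1: reduction to sets.} It suffices to prove that
\begin{equation}\label{restricted}
\big\|\widehat{\chi_\Omega e^{iP}}\big\|_{L^q([-R,R]^d)}^q\lessapprox M^{-\nu}|\Omega|\qquad\text{if }|\det P''|\ge M\ge1\text{ on }\Omega,
\end{equation}
for $\Omega$ of bounded complexity. Indeed, split a general $\Omega$ according to the size of $|\det P''|$. The part where it is at most $1$ is handled by the Hausdorff--Young inequality. The part where it exceeds a large power of $R$ is negligible by \eqref{restricted}. There remain $O(\log R)$ dyadic ranges. This proves the theorem for $a=\chi_\Omega$. A general amplitude may be assumed nonnegative, and then $a=\int_0^1\chi_{\{a>u\}}du$. The values of $u$ below a large negative power of $R$ are negligible. For the others we use $[\chi_{\{a>u\}},P]\le[a,P]/u$.

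\emph{Step 2: integration by parts.} We may take $\Omega$ to be a cell on which $P$ is smooth. Put
\[
\ell=h_1-h_0,\qquad r=(t-h_0)(h_1-t)/\ell .
\]
By Lemma \ref{doubling}, we may also assume that $P_{tt}$ has constant sign and that
\begin{equation}\label{dbl}
|P_{tt}(t',\eta)|\approx|P_{tt}(t,\eta)|\ \text{ for }|t'-t|\le r/2,\qquad|\partial_t^jP_{tt}|\lesssim|P_{tt}|r^{-j}\ \text{ for }j\le5 .
\end{equation}
Let $x\in[-R,R]$ be dual to $t$, and set
\[
\phi=P-xt,\qquad\Lambda=(r^{-2}+|P_{tt}|)^{1/2},\qquad v=\phi_t/\Lambda .
\]
Then $|\partial_t^j\Lambda|\lesssim\Lambda^{1+j}$ and $|\partial_t^jv|\lesssim\Lambda^j\ang v$. The operator $\ang v^{-2}(1-iv\Lambda^{-1}\partial_t)$ fixes $e^{i\phi}$, and each application of its transpose gains a factor $\ang v^{-1}$. There are no boundary terms, since $\Lambda^{-1}\le r$. Five integrations by parts give
\begin{equation}\label{ibp}
I(x,\eta):=\int_{h_0}^{h_1}e^{i\phi}dt=\int_{h_0}^{h_1}e^{i\phi}G\,dt,\qquad|G|\lesssim\ang v^{-5},
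\end{equation}
with $G(x,t,\eta)$ of bounded complexity. Split the last integral as $I_1+I_2$, where $I_1$ is taken over the set
\begin{equation}\label{stat}
\Lambda r\ge C_0\ang v
\end{equation}
and $C_0$ is a large constant. From now on a hat denotes the Fourier transform in $\eta$, and its norms are taken over $[-R,R]^{d-1}$, or over $[-R,R]^d$ if $x$ is not fixed.

\emph{Step 3: the stationary part.} On the set \eqref{stat} we have $|P_{tt}|\approx\Lambda^2$ and $|\phi_t|\le\Lambda^2r/C_0$. By \eqref{dbl}, the monotone function $\phi_t$ has its unique zero $t_c(x,\eta)$ within $r/2$ of $t$. Moreover $|t-t_c|\approx|v|/\Lambda$ and $|P_{tt}(t_c,\eta)|\approx\Lambda^2$. Let $c(x,\eta)$ be the value of $\phi$ at $t_c$, and substitute $w=\operatorname{sgn}(t-t_c)|\phi-c|^{1/2}$. Then $|w|\approx|v|$ and $dt/dw=2|w/\phi_t|\approx\Lambda^{-1}$. Hence
\[
I_1=\int_\R e^{\pm iw^2}\ang w^{-2}\,a_{w,x}(\eta)e^{ic(x,\eta)}\,dw,\qquad|a_{w,x}|\lesssim\min\big(1,|P_{tt}(t_c,\eta)|^{-1/2}\big).
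\]
Here $a_{w,x}$ and $c$ have bounded complexity, and we set them equal to zero where $t_c$ does not exist. The matrix $c_{\eta\eta}$ is a Schur complement of $P''$, so $\det c_{\eta\eta}=\det P''/P_{tt}$ at $(t_c,\eta)$. Also $dx=|P_{tt}|\,dt_c$. All powers of $P_{tt}$ cancel, and
\[
\int[a_{w,x},c(x,\cdot)]^q\,dx\lesssim\int_\Omega|\det P''|^{-\nu}.
\]
The induction hypothesis for each $(w,x)$ and Minkowski's inequality in $w$ now give
\begin{equation}\label{I1}
\|\widehat{I_1}\|_q^q\lessapprox\int_\Omega|\det P''|^{-\nu}.
\end{equation}

\emph{Step 4: the remaining part.} In $I_2$ substitute $t=h_0+s\ell$, $0<s<1$, and put $\bar s=s(1-s)$, so that $r=\bar s\ell$. Since \eqref{stat} fails,
\[
|\ell G|\lesssim\ang v^{-4}\min\big(1,(\bar s\Lambda)^{-1}\big).
\]
The region $\Lambda>R^{A'}$ contributes $O(R^{-A'/2})$ to $I_2$, which is negligible for large $A'$. As $\Lambda\ge1$, we are left with $O(\log R)$ dyadic ranges $L\le\Lambda<2L$.

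Fix $s$ and $L$. Let $h=h_0+s\ell$, let $U'=\{\eta:L\le\Lambda(h(\eta),\eta)<2L\}$, and put
\[
f(\eta)=P_t(h(\eta),\eta),\qquad c(x,\eta)=P(h(\eta),\eta)-xh(\eta).
\]
Redefine $v$ as the comparable quantity $(f-x)/L$. The integrand is $ae^{ic}$, where $a$ has bounded complexity, vanishes for $\eta\notin U'$, and satisfies
\[
|a|\lesssim B\ang v^{-4},\qquad B=\min\big(1,(\bar sL)^{-1}\big).
\]

The Hessian of $c$ may be degenerate. We therefore use the phases $c_\theta=c+\theta v^2/2$, $0\le\theta\le1$, together with the identity
\[
e^{ic}=e^{ic_\theta}\Big(1-i\theta\int_0^\infty ue^{-i\theta u^2/2}\chi_{\{|v|>u\}}\,du\Big).
\]
The amplitudes $\ang u^3a\chi_{\{|v|>u\}}$ have bounded complexity and are $O(B\ang v^{-1})$. So for every $x$ and $\theta$ the induction hypothesis gives
\begin{equation}\label{pert}
\big\|\widehat{ae^{ic}}(x,\cdot)\big\|_q^q\lessapprox B^q\int_{U'}\ang v^{-2}|\det(c_\theta)_{\eta\eta}|^{-\nu}\,d\eta .
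\end{equation}

Let $H(\eta)$ be the restriction of $P''$ to the tangent plane of the graph of $h$, written in the coordinates $\eta$. Then
\[
(c_\theta)_{\eta\eta}=H+Lv\,h''+\theta\big(L^{-2}\nabla f\,\nabla f^T+L^{-1}v\,f''\big).
\]
For fixed $\eta$, this matrix is affine in $v$ and affine in $\theta$. Its determinant is therefore $\sum_{j\le d-1}p_j(v)\theta^j$ with $\deg p_j\le d-1$, and
\[
p_0(0)=\det H,\qquad p_1(0)=L^{-2}\,\nabla f^T(\operatorname{adj}H)\nabla f .
\]
(If $d=1$, then $p_0=1$ and $p_1=0$.) In the basis $\partial_t$, $\partial_{\eta_j}+h_{\eta_j}\partial_t$ we find
\[
\det P''=\det\begin{pmatrix}P_{tt}&\nabla f^T\\ \nabla f&H\end{pmatrix}=P_{tt}\,p_0(0)-L^2p_1(0).
\]
Since $|P_{tt}|\le4L^2$, one of $|p_0(0)|$, $|p_1(0)|$ is $\gtrsim M/L^2$. As $(d-1)\nu<1$, Lemma \ref{poly}, applied first in $\theta$ and then in $v$, yields
\[
\int_\R\int_0^1\ang v^{-2}\Big|\sum_jp_j(v)\theta^j\Big|^{-\nu}d\theta\,dv\lesssim(M/L^2)^{-\nu}.
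\]
Integrate \eqref{pert} in $\theta$ and $x$, with $|dx|=L\,|dv|$. We get
\[
\big\|\widehat{ae^{ic}}\big\|_q^q\lessapprox B^qL^{q-1}M^{-\nu}|U'|\le\bar s^{-q}M^{-\nu}L^{-1}|U'|\lesssim\bar s^{1-q}M^{-\nu}|\Omega|,
\]
because $L^{-1}\le2r=2\bar s\ell$ on $U'$. Finally, $\int_0^1\bar s^{1/q-1}ds<\infty$. Minkowski's inequality in $s$, summation over $L$, and \eqref{I1} prove \eqref{restricted}.
\end{proof}

\subsection{Estimates for large $q$ in two variables}

\begin{proposition}\label{planar}
Let $2<q<\infty$. Given $N$, $A$, and $\epsilon>0$, there are $J\in\mathbb N$ and $C$ with the following property. Let $a(t,\eta)=(1-t^2)^J$ on $[-1,1]^2$, and $a=0$ elsewhere. Let $P$ be a real polynomial of degree at most $N$ such that $\det P''$ does not change sign on $[-2,2]^2$. Then for $R\ge2$
\[
\big\|\widehat{ae^{iP}}\big\|^q_{L^q([-R,R]^2)}\le CR^\epsilon\int_{[-2,2]^2}|\det P''|^{-\nu}+CR^{-A}.
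\]
\end{proposition}

\begin{proof}
Let $T$ be a small power of $R$; we may assume that $T$ is large. Exponents in the expressions $T^C$ depend only on $N$ and $q$. We use Theorem \ref{semi} with $d=1$, where it holds for all $q$, and omit the errors $O(R^{-A})$. This time put
\[
\Lambda=\Big(T^{2m}+\sum_{j=2}^N(\partial_t^jP)^{m/j}\Big)^{1/m},\quad m=2\cdot N!,\qquad\phi=P-xt,\qquad v=\phi_t/\Lambda .
\]
The derivative bounds on $\Lambda$ and $v$ from Step 2 remain valid. Hence $\int ae^{i\phi}dt=\int_{-1}^1Ge^{i\phi}dt$ with $|G|\lesssim\ang v^{-J}$. If $J$ is large, we may discard the region $|v|>T$.

Let $Z(\eta)$ consist of $\pm2$ and the real parts of the roots of $P_{tt}(\cdot,\eta)$, if this polynomial is not zero. Put $r=\operatorname{dist}(t,Z(\eta))\le2$. Factoring $P_{tt}$ gives \eqref{dbl}, for all $j$. It follows that $\Lambda\lesssim T^2+r^{-1}+|P_{tt}|^{1/2}$. In the region $\Lambda r\ge C_0T^2$ we therefore have both $|P_{tt}|\approx\Lambda^2$ and \eqref{stat}. Step 3 applies between consecutive points of $Z(\eta)$, and \eqref{I1} is the bound we want.

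In the region $\Lambda r<C_0T^2$, the part where $\Lambda>R^{A'}$ has measure $O(T^2R^{-A'})$ in $t$, and is negligible. So fix a dyadic range $L\le\Lambda<2L$, and write
\[
t=h(\eta)+s/L,\qquad|s|\lesssim T^2 .
\]
Here $h=0$ if $L<2T^2$. Otherwise $h(\eta)$ is the point of $Z(\eta)$ nearest to $t$, which is one of $O(1)$ semialgebraic functions. Fix $h$, $s$, and $x$. The integrand is $\tilde a(\eta)e^{ic_0(\eta)}$, where $|\tilde a|\lesssim L^{-1}$ and the functions $c_j$ are defined by
\[
\Phi(w,\eta):=\phi\big(h(\eta)+(s+w)/L,\eta\big)=\sum_{j=0}^Nc_j(\eta)w^j .
\]
Where $\tilde a\neq0$ we have $|c_1|\le2T$, and $|c_j|\lesssim1$ for $j\ge2$. Put
\[
E=\sum_{j\ge0}|c_j''|+\sum_{j\ge1}|c_j'|^2 .
\]
For $|w|\le C_1T$ the point $(t+w/L,\eta)$ lies in $[-2,2]^2$, because $L\ge T^2/2$. At this point, for almost every $\eta$, the chain rule gives
\begin{equation}\label{detid}
L^{-2}\det P''=\Phi_{ww}(\Phi_{\eta\eta}-Lh''\Phi_w)-\Phi_{w\eta}^2=-Lh''\Phi_w\Phi_{ww}+O(T^CE).
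\end{equation}

We claim that $L|h''|\lesssim T^CE$. This is trivial if $L<2T^2$. Otherwise $|c_j|\gtrsim1$ for some $j\ge2$. If $C_1$ is large, $|\Phi_w|$ then reaches $3T$ both on $[-C_1T,0]$ and on $[0,C_1T]$, while $|\Phi_w|\le2T$ at $w=0$. By the mean value theorem applied to $\Phi_w^2$, the product $\Phi_w\Phi_{ww}$ takes a value $\ge1$ and a value $\le-1$. The left side of \eqref{detid} does not change sign, and the claim follows.

Setting $w=0$ in \eqref{detid} and using $2c_j'^2=(c_j^2)''-2c_jc_j''$, we obtain
\[
L^{-2}|\det P''(t,\eta)|\lesssim T^CE\lesssim T^{C+1}\max_f|(c_0+f)''|,
\]
where $f$ runs over the functions $0$, $c_j$, $c_j^2$, $1\le j\le N$. Partition the set $\{\tilde a\ne0\}$ according to which $f$ attains the maximum. On this set $|f|\le T_1$ with $T_1\approx T^2$, so
\[
e^{-if}=e^{iT_1}-i\int_{-T_1}^{T_1}e^{-iu}\chi_{\{f>u\}}\,du .
\]
Theorem \ref{semi} with the phases $c_0+f$ gives
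\[
\big\|\widehat{\tilde ae^{ic_0}}\big\|_q^q\lesssim T^CL^{-q+2\nu}\int_{\tilde a\ne0}|\det P''(h+s/L,\eta)|^{-\nu}d\eta .
\]
For fixed $s$ and $\eta$, the condition $\tilde a\ne0$ confines $x$ to an interval of length $4LT$. After integration in $x$ the factor in front is thus $T^CL^{-1}$. H\"older's inequality in $s$, with $dt=ds/L$, and summation over $h$ and $L$ complete the proof.
\end{proof}

\section{Microlocal techniques: proof of the $L^p\to L^q$ estimates}\label{s5}

We return to \eqref{u}. Here $k$ is the corank at the point near which we localized; lowering $k$ preserves conditions (a) and (b). If $k=0$, then $u_\tau$ is bounded, so let $k\ge1$. Norms of $u=u_\tau$ are taken over $B\times V$, where $B$ is a fixed ball. All bounds are uniform in $y$ and in $\tau$, which we may assume large.

\begin{proposition}\label{uq}
In cases {\rm(a)}, {\rm(b)}, and {\rm(c)} we have $\|u_\tau\|_{L^q}\lesssim1$ for $q=2+2\gamma$.
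\end{proposition}

The proof occupies the next three subsections. Choose $\gamma_1>\gamma$ such that
\[
W(z):=\int_U|D(\alpha,z)|^{-\gamma_1}d\alpha\qquad\text{satisfies}\qquad\int_VW\,dz\lesssim1 .
\]
In case (c) this is possible by Example \ref{ex2}. Note that $W\gtrsim1$.

\subsection{Dyadic decomposition}

Let $\sigma_0\approx\tau^{-1/5}$ be a power of $2$. As in \cite{Co}, decompose $u=\tilde u+\sum_\sigma u^\sigma$, with dyadic $\sigma_0<\sigma\lesssim1$. Here $\tilde u$ has amplitude $b\rho(D/\sigma_0)$ and $u^\sigma$ has amplitude $b\beta(|D|/\sigma)$. Plancherel's theorem gives
\begin{equation}\label{L2}
\|u^\sigma\|_2^2\lesssim\sigma^{\gamma_1},\qquad\|\tilde u\|_2^2\lesssim\tau^{-\gamma_1/5}.
\end{equation}

\begin{lemma}
For every $\epsilon>0$, $\|u^\sigma\|_\infty\lesssim\sigma^{-1/2-\epsilon}$.
\end{lemma}

\begin{proof}
Fix $\bar x$ and $z$. Cut the amplitude smoothly along a grid of mesh $h=\tau^{-2/5}\ll\sigma$. Choose a point $\alpha_j$ in the support of each nonzero piece $u^\sigma_j$, and put
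\[
H_j=g_{\alpha\alpha}(\alpha_j),\qquad e_j=H_j^{-1}(\bar x-g_\alpha(\alpha_j)).
\]
We have $\|H_j^{-1}\|\lesssim\sigma^{-1}$. Rescale the piece to unit size. Since $\tau h^3\le1$, the cubic Taylor remainder of the phase can be absorbed in the amplitude, which stays bounded in $C_0^\infty$. The quadratic part has matrix $\tau h^2H_j$, whose inverse is $O(1)$. The formula for the Fourier transform of a Gaussian then gives
\[
|u_j^\sigma|\lesssim_M\sigma^{-1/2}\ang{e_j/h}^{-M}\quad\text{for all }M .
\]
Let $c$ be a small constant. The terms with $|e_j|\ge c\sigma$ sum to $O(1)$, since $\sigma/h\gtrsim\tau^{1/5}$. If $|e_j|<c\sigma$, the map $\alpha\mapsto\alpha+H_j^{-1}(\bar x-g_\alpha(\alpha))$ is a contraction of the ball $|\alpha-\alpha_j|\le2|e_j|$. This ball thus contains a solution of $g_\alpha=\bar x$ with $|D|\ge\sigma/4$. The terms attached to a single solution sum to $O(\sigma^{-1/2})$.

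It remains to count these solutions. By the same contraction argument they are $c\sigma$-separated, so we may assume that $\sigma$ is small. On a cube of side $\sigma^{\epsilon/k}$ and its double, approximate $g$ within $O(\sigma^4)$ in $C^2$ by a Taylor polynomial $\tilde g$ of degree $O_\epsilon(1)$. Each solution in the cube lies within $O(\sigma^3)$ of a nondegenerate solution of $\tilde g_\alpha=\bar x$. By B\'ezout's theorem there are $O_\epsilon(1)$ of those. The total is $O(\sigma^{-\epsilon})$.
\end{proof}

The lemma and \eqref{L2} give $\|u-\tilde u\|_r\lesssim1$ for $2\le r<2+2\gamma_1$. It is therefore enough to show that $\|\tilde u\|_q\lesssim1$. By \eqref{L2} and H\"older's inequality, this holds in particular if
\begin{equation}\label{eps}
\|u\|_r\lesssim_\epsilon\tau^\epsilon\quad\text{for some }r\in(q,2+2\gamma_1)\text{ and all }\epsilon>0 .
\end{equation}

\subsection{Polynomial approximation: cases (a) and (b)}

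Fix $z$. Write $b=\sum b_Q$, where $Q$ runs over $O(\tau^{k\epsilon})$ cubes $\alpha_Q+h[-1,1]^k$, $h=\tau^{-\epsilon}$, and $b_Q$ is a bump function supported in $\frac12Q$. Given a large $A$, choose Taylor polynomials $g_Q$ of bounded degree with $\|g-g_Q\|_{C^2(2Q)}\lesssim\tau^{-A}$. Put $D_Q=\det g_Q''$. Replacing $g,D$ by $g_Q,D_Q$ in the corresponding pieces of $u$ and $\tilde u$ causes a negligible error.

Substitute $\alpha=\alpha_Q+h\xi$. Let $a$ be either $1$ or the amplitude of Proposition \ref{planar}. The Fourier series of $b_Q/a$ on $[-1,1]^k$ has coefficients that are bounded in $\ell^1$. Its characters can be absorbed in the phase $P=-\tau g_Q$ without changing the Hessian. Theorem \ref{semi} with $R\approx\tau$ thus gives, after undoing the scaling,
\begin{equation}\label{scaled}
\Big\|\tau^{k/2}\int_Ee^{i\tau(\bar x\cdot\alpha-g_Q)}b_Q\,d\alpha\Big\|_{L^r(B)}^r\lesssim\tau^\epsilon\int_E|D_Q|^{1-r/2}d\alpha+\tau^{-A}
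\end{equation}
for $2<r<2k/(k-1)$ and $E\subset Q$ of bounded complexity. If $k=2$ and $D_Q$ does not change sign on $2Q$, Proposition \ref{planar} gives \eqref{scaled} for all $2<r<\infty$, with $E=Q$ on the left and $E=2Q$ on the right.

\emph{Case (a).} Here $q\le2k/(k-1)$. Take $2<r<q$. The cutoff $\rho(D_Q/\sigma_0)$ is an average of the characteristic functions of the sets $\{|D_Q|\le c\sigma_0\}$, $1\le c\le2$. The subset where $|D_Q|\le\tau^{-A/2}$ has measure $O(\tau^{-A\gamma_1/2}W(z))$, and we estimate its contribution trivially. On the rest, $|D_Q|\approx|D|$ and so $|D_Q|^{1-r/2}\lesssim\sigma_0^{\gamma_1-\gamma}|D|^{-\gamma_1}$. For large $A$, \eqref{scaled} yields
\[
\|\tilde u(\cdot,z)\|_r^r\lesssim\tau^{C\epsilon-(\gamma_1-\gamma)/5}\,W(z).
\]
Integrate in $z$ and use $|\tilde u|\lesssim\tau^{k/2}$. If $q-r$ and $\epsilon$ are small, we get $\|\tilde u\|_q\lesssim1$.

\emph{Case (b).} In view of (a), we may assume that $k=2$ and $\gamma>1$. Take $r\in(q,2+2\gamma_1)$. We prove \eqref{eps} by showing that
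\[
\|u(\cdot,z)\|_r^r\lesssim\tau^{C\epsilon}W(z).
\]
Since $|u|\lesssim\tau$, we may assume that $W(z)\le\tau^r$. Then $D(\cdot,z)$ does not change sign in $U$. Otherwise it would vanish on each segment of an open family of parallel segments, and $|D|^{-1}$ would not be integrable. So $|D|$ is smooth and nonnegative, whence $|\nabla D|^2\lesssim|D|$ on compact subsets of $U$. For $\alpha$ in such a subset, $|D|\lesssim|D(\alpha)|$ on the disc of radius $c|D(\alpha)|^{1/2}$ about $\alpha$. This gives $W(z)\gtrsim|D(\alpha)|^{1-\gamma_1}$, and hence $|D(\alpha)|\gtrsim\tau^{-r/(\gamma_1-1)}$. For large $A$, therefore, $D_Q$ has constant sign and is comparable to $D$ on $2Q$. The second form of \eqref{scaled} gives the claim.

\subsection{$L^4$ estimates: case (c)}

For related $L^4$ bounds for surfaces in $\R^3$, see \cite{ES}. By Plancherel's theorem applied to $|u|^2$,
\[
\|u\|_4^4\lesssim\tau^k\iint_{|h|,|l|\lesssim1}\Big|\iint e^{-i\tau\,h\cdot Hl}\,b_{h,l}(\alpha,z)\,d\alpha\,dz\Big|\,dh\,dl .
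\]
Here $b_{h,l}$ is a product of four translates of $b$ and $\bar b$, and
\[
H=\int_0^1\!\!\int_0^1g_{\alpha\alpha}(\alpha+\theta_1h+\theta_2l,z)\,d\theta_1\,d\theta_2 .
\]
If $U$ and $V$ are small, $d_{\alpha,z}H$ is close to a fixed linear map onto the symmetric matrices. Since $\|hl^T+lh^T\|\gtrsim|h||l|$, it follows that $|\nabla_{\alpha,z}(h\cdot Hl)|\gtrsim|h||l|$. All derivatives of $h\cdot Hl$ in $(\alpha,z)$ are $O(|h||l|)$. Integration by parts gives
\[
\|u\|_4^4\lesssim\tau^k\iint_{|h|,|l|\lesssim1}(1+\tau|h||l|)^{-k-1}dh\,dl\lesssim\log\tau .
\]
As $q<4$, this implies \eqref{eps}. Proposition \ref{uq} is proved. \qed

\subsection{Interpolation and summation}

We now prove Theorem \ref{main}. Put $q_\gamma=2+2\gamma$. In cases (a)--(c), apply to \eqref{Klam} the Hausdorff--Young inequality in $x_n$, and then Minkowski's inequality. For $q=q_\gamma$ this gives
\begin{equation}\label{Kq}
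\|K_\lambda(\cdot,y)\|_q\lesssim\lambda^{\mu+\frac{n-1}2}\Big(\int_{\lambda/2}^{2\lambda}\|u_\tau\|_q^{q'}d\tau\Big)^{1/q'}\lesssim\lambda^{\mu+\frac n2+\delta_q}.
\end{equation}

In case (d), fix $\sigma>0$ and split the integral in \eqref{Klam} as $k_1+k_2$, by restricting the integration in \eqref{u} to $\{|D|>\sigma\}$ and to $\{|D|\le\sigma\}$. By Rolle's theorem, the first set consists of $O(1)$ intervals in $\alpha$. Van der Corput's lemma gives $|k_1|\le C\lambda\sigma^{-1/2}$. Plancherel's theorem and \eqref{sub} give $\|k_2\|_2^2\lesssim\lambda\sigma^\gamma$. Therefore
\[
\big|\{|k_1+k_2|>2C\lambda\sigma^{-1/2}\}\big|\lesssim\lambda^{-1}\sigma^{1+\gamma}.
\]
So the final bound in \eqref{Kq} holds for the $L^{q_\gamma,\infty}$ norm of $K_\lambda(\cdot,y)$.

That bound also holds for $q=2$, by Plancherel's theorem. Together with \eqref{kappa}, we obtain
\[
\|\F_\lambda\|_{L^1\to L^{r}}\lesssim\lambda^{\mu+\frac{n+1}2-\frac1r+\kappa(1-q_\gamma/r)_+},\qquad2\le r\le\infty,
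\]
with weak type at $r=q_\gamma$ in case (d). Interpolate this with $\|\F_\lambda\|_{L^2\to L^2}\lesssim\lambda^\mu$, using the Marcinkiewicz theorem for the weak type bound. The weight of the $L^1$ estimate is $2\delta_p$, and $\delta_q=2\delta_p(\frac12-\frac1r)$. Since
\[
2\delta_p(1-q_\gamma/r)=2\big((1+\gamma)\delta_q-\gamma\delta_p\big),
\]
we get $\|\F_\lambda\|_{L^p\to L^q}\lesssim\lambda^s$ for $1<p\le2\le q\le p'$, with $s$ as in \eqref{mainest}.

Up to negligible errors $\F_\lambda=\F_\lambda\Pi_\lambda$, where $\Pi_\lambda$ is a smooth cutoff to frequencies $|\eta|\approx\lambda$. The Littlewood--Paley and Minkowski inequalities give
\[
\|\F f\|_q\lesssim\Big(\sum_\lambda\lambda^{2s}\|\Pi_\lambda f\|_p^2\Big)^{1/2}+\|f\|_{L^p_s}\lesssim\|f\|_{L^p_s}.
\]
For $p=1$ the same argument works with the square function characterization of $\mathfrak h^1_s$. Finally, the theorem of Seeger, Sogge, and Stein \cite{SSS} states that $\F:L^p_{\mu+(n-1)\delta_p}\to L^p$ for $1<p\le2$. Interpolation with the case $q=2$ covers $p\le q<2$. \qed

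\section{Sharpness}\label{s6}

Suppose that \eqref{ins} holds with $1<p\le2\le q<\infty$. It persists when $\F$ is composed with pseudodifferential operators of order zero, so we may localize. Test it on $\Pi_\lambda$ applied to the Dirac mass at $y$. Since $n\delta_p+n/p'=n/2$, we obtain
\begin{equation}\label{test}
\sup_y\|K_\lambda(\cdot,y)\|_q\lesssim\lambda^{\mu+\frac{n-1}2}\,\lambda^{1-1/q}.
\end{equation}

\subsection{Proof of Theorem \ref{nec}}

By ellipticity, Fourier multipliers in $x$ with kernels bounded in $L^1$ turn the amplitude in \eqref{kernel} into any amplitude of the same order and slightly smaller support. Thus \eqref{test} gives $\|k_\lambda\|_q^q\lesssim\lambda^{q-1}$, where
\[
k_\lambda(x',x_n)=\iint e^{i\tau(x_n+x'\cdot\zeta-\psi(\zeta,y))}\,\tau^{\frac{n-1}2}\beta(\tau/\lambda)\,b(\zeta)\,d\zeta\,d\tau
\]
and $b$ is a bump function equal to $1$ near the given point.

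By Sard's theorem, almost every $x'$ is a regular value of $\psi_\zeta$. It then has finitely many preimages $\zeta_j$ in $\operatorname{supp}b$. The locally defined critical values $c_j(x')=x'\cdot\zeta_j-\psi(\zeta_j,y)$ have distinct gradients $\zeta_j$, so they are distinct for almost every $x'$. For such $x'$, stationary phase in $\zeta$ gives
\[
\lambda^{-1}|k_\lambda(x',-c_j+t/\lambda)|\to(2\pi)^{\frac{n-1}2}|b(\zeta_j)|\,|\det\psi_{\zeta\zeta}(\zeta_j,y)|^{-1/2}\,|\hat\beta(-t)|,
\]
locally uniformly in $t$. Consequently
\[
\liminf_{\lambda\to\infty}\lambda^{1-q}\int|k_\lambda|^qdx_n\gtrsim\sum_j|b(\zeta_j)|^q|\det\psi_{\zeta\zeta}(\zeta_j,y)|^{-q/2}.
\]
Integrate in $x'$. Fatou's lemma and the change of variables $x'=\psi_\zeta$ give the theorem. \qed

\subsection{Proof of Theorem \ref{counter}}

In the example, the wave is large in a shadow region that the real rays do not reach. Write $q=2+2\nu$, so that $1/(k-1)<\nu<1$. Because $(k-1)\nu>1$, there are positive integers $l,j$ with
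\begin{equation}\label{choice}
(2k-1)\nu-1<l/j<(3k-2)\nu-2 .
\end{equation}
Let $n=k+l+1$. For $\alpha\in\R^k$ and $z\in\R^l$, put
\[
w=|\alpha|-1,\qquad g(\alpha,z)=w^3+|z|^{2j}w-\tfrac12|z|^2,\qquad b=\rho(w/c_0)\rho(|z|/c_0),
\]
with $c_0$ small. Let $\F$ be convolution with
\[
K(x)=\int_0^\infty e^{i\tau x_n}\tau^{\mu+\frac{n-1}2}(1-\rho(\tau))\,u_\tau(\bar x,z)\,d\tau,
\]
where $u_\tau$ is given by \eqref{u}, cut off smoothly to $y$ near $0$ and $x$ in a large ball. The frequency is $\xi=\tau(\alpha,-g_z,1)$, and $(\tau,\alpha,z)\mapsto\xi$ is a diffeomorphism onto its image for small $w$ and $z$. So $\F\in I^\mu$ is associated to a real analytic canonical graph. Its caustics have corank at most $k$, and
\[
D=6w\Big(\frac{3w^2+|z|^{2j}}{1+w}\Big)^{k-1}.
\]
The set $\{|z|^j\le\delta\}$ has measure $\approx\delta^{l/j}$. Hence $|D|^{-\gamma}$ is locally integrable exactly when $\gamma<1$ and $(2k-1)\gamma<1+l/j$. By \eqref{choice}, $\gamma(\CC)>\nu$, that is, $q_c>q$.

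Now let $c$ be small, and consider the set
\[
|\bar x|\le c/\lambda,\qquad|z|^{2j}\le\lambda^{-2/3},\qquad\big|x_n+\tfrac12|z|^2\big|\le c/\lambda .
\]
It has measure $\approx\lambda^{-k-1-l/(3j)}$. On this set, for $\lambda/2\le\tau\le2\lambda$, polar coordinates give
\[
u_\tau=\tau^{k/2}e^{i\tau|z|^2/2}\int e^{-i\tau(w^3+|z|^{2j}w)}b_1(w)\,dw,
\]
where
\[
b_1(w)=\rho(w/c_0)(1+w)^{k-1}\int_{\mathbb S^{k-1}}\cos\big(\tau(1+w)\,\bar x\cdot\omega\big)\,d\omega .
\]
The functions $b_1$ are bounded in $C_0^\infty$, and $b_1(0)\gtrsim1$. Rescale $w$ by $\tau^{-1/3}$ and integrate by parts in the tails. This shows that the integral in $w$ equals
\[
2\pi(3\tau)^{-1/3}\Big(b_1(0)\operatorname{Ai}\big(3^{-1/3}\tau^{2/3}|z|^{2j}\big)+o(1)\Big),
\]
uniformly as $\lambda\to\infty$. The Airy function is positive on $[0,\infty)$, and its argument here is bounded. Also $|\tau(x_n+\frac12|z|^2)|\le2c$, so the integration in $\tau$ produces no cancellation. Therefore
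\[
\|K_\lambda\|_q\gtrsim\lambda^{\mu+\frac{n-1}2}\,\lambda^{1-1/q}\,\lambda^{\frac k2-\frac13-\frac1q\left(k+\frac l{3j}\right)} .
\]
The last exponent is positive by the second inequality in \eqref{choice}. So \eqref{test} fails. \qed

\section{Application to the half-wave operator}\label{s7}

Let $M$ be a compact Riemannian manifold of dimension $n$ without boundary. Let $P=\sqrt{1-\Delta}$ and fix $t>0$. The operator $e^{itP}$ is an elliptic Fourier integral operator of order zero, associated to the geodesic flow. By the Gauss lemma, $\D$ is comparable to
\[
J_t(y,\omega)=|\det d(\exp_y)_{t\omega}|,\qquad\omega\in S_yM,
\]
up to the reflection $\omega\mapsto-\omega$. The corank is the multiplicity of the corresponding conjugate point, and is at most $n-1$. Put
\[
\gamma_t=\sup\Big\{\gamma\ge0:\ \sup_{y\in M}\int_{S_yM}J_t(y,\omega)^{-\gamma}d\omega<\infty\Big\}.
\]
Theorems \ref{main}(b) and \ref{nec} give the following result.

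\begin{theorem}
Suppose that the conjugate points at time $t$ have multiplicity at most two, which is automatic for $n\le3$. Let $1<p\le q\le p'$. Then
\[
e^{itP}P^{-n\delta_p-\delta_q}:\;L^p(M)\to L^q(M)
\]
is bounded if $(1+\gamma)\delta_q\le\gamma\delta_p$ for some $0<\gamma<\gamma_t$. If each $J_t(y,\cdot)$ is nonzero almost everywhere, it is unbounded whenever $q>2+2\gamma_t$.
\end{theorem}

\appendix
\section{Two elementary lemmas}

Estimates like the following are familiar in tame geometry. A version proved by complex analysis appears in \cite{HWZ}.

\begin{lemma}\label{doubling}
Let $f$ be a real function of bounded complexity on $\Omega\subset[-1,1]^d$, and let $J\in\mathbb N$. Up to a null set, $\Omega$ is a disjoint union of $O(1)$ cells on each of which $f$ is smooth and has constant sign, and, with $r=(t-h_0)(h_1-t)/(h_1-h_0)$,
\[
|f(t',\eta)|\approx|f(t,\eta)|\ \text{ for }|t'-t|\le r/2,\qquad|\partial_t^jf|\lesssim|f|r^{-j}\ \text{ for }j\le J .
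\]
\end{lemma}

\begin{proof}
We may assume that $f$ does not vanish. It satisfies a nontrivial equation $\sum_ic_i(t,\eta)f^i=0$ of bounded degree with polynomial coefficients; omit the coefficients that are identically zero. The set of $(t,\eta)$ for which some $c_i(\cdot,\eta)$ has a complex zero with real part $t$ is semialgebraic and null. Choose cells that avoid this set, on which the ordering of the numbers $|c_if^i|$ is fixed, and on which $\partial_t^jf$ has constant sign for $j\le J+1$.

The two largest terms of the equation are comparable. So $|f|\approx|c_i/c_{i'}|^{1/(i'-i)}$ for some fixed $i\ne i'$. All zeros of these two polynomials are at distance at least $r$ from $t$, which gives the first assertion.

The function $\partial_t^{j+1}f$ is monotone and of constant sign for $j<J$. On one side of $t$ its modulus is therefore at least $|\partial_t^{j+1}f(t,\eta)|$. Hence
\[
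r\,|\partial_t^{j+1}f(t,\eta)|\le4\sup_{|t'-t|\le r/2}|\partial_t^jf(t',\eta)|,
\]
and the second assertion follows by induction on $j$.
\end{proof}

\begin{lemma}\label{poly}
Let $\nu>0$ and $m\nu<1$. For polynomials $p(v)=\sum_{j\le m}c_jv^j$,
\[
\int_\R|p(v)|^{-\nu}\ang v^{-2}dv\lesssim|p(0)|^{-\nu},\qquad\int_0^1|p(v)|^{-\nu}dv\lesssim\big(\max_j|c_j|\big)^{-\nu}.
\]
\end{lemma}

\begin{proof}
For the first bound, write $p(v)=p(0)\prod(1-v/\zeta_j)$. By H\"older's inequality it suffices to bound $\int|1-v/\zeta|^{-m\nu}\ang v^{-2}dv$ uniformly in $\zeta\in\mathbb C\setminus0$. The region $|v-\zeta|\ge|\zeta|/2$ contributes $O(1)$, and its complement contributes $O(|\zeta|\ang\zeta^{-2})$. For the second bound, apply the first after moving the origin to a point where $|p|$ attains its maximum on $[0,1]$.
\end{proof}

\end{document}
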